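\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{prop}[thrm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thrm]{Definition}
\newtheorem{question}[thrm]{Question}
\numberwithin{equation}{section}

\newcommand{\ecc}{\operatorname{ecc}}
\newcommand{\A}{\mathcal{A}}

\begin{document}

\title[The complexity of eccentricities in flip-graphs]{The complexity of eccentricities in the flip-graphs of convex polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The eccentricity of a triangulation of a convex polygon with $n$ vertices is its largest flip distance to a triangulation of the same polygon. Pournin gave a formula for it when some vertex is incident to at least $n/2-1$ interior edges. It is shown here that deciding whether the eccentricity of a triangulation is at most a given number is $\Pi_2^p$-complete, even when some vertex is incident to at least $n/2-n^\varepsilon$ interior edges, for any fixed $\varepsilon>0$. Approximating eccentricities within an additive error of $n^{1-\varepsilon}$ is $\Pi_2^p$-hard as well. Unless the polynomial hierarchy collapses, eccentricities in the associahedron therefore cannot be computed in polynomial time, even by an algorithm that is given flip distances for free.
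\end{abstract}
\maketitle

\section{Introduction}

Two triangulations of a convex polygon are related by a \emph{flip} when one is obtained from the other by exchanging the diagonals of a quadrilateral. The triangulations of the polygon and the flips between them form its \emph{flip-graph}. This is the graph of the associahedron, and also the rotation graph of binary trees \cite{STT}. The distance in this graph will be denoted by $d$. The \emph{eccentricity} of a triangulation $T$ is
$$
\ecc(T)=\max_U d(T,U),
$$
where $U$ ranges over the triangulations of the polygon.

The two classical metric problems about this graph have received very different answers. Its diameter is $2n-10$ when the number $n$ of vertices of the polygon exceeds $12$. This was proven by Sleator, Tarjan, and Thurston \cite{STT} for large $n$, and by Pournin \cite{P14} in general. On the other hand, Dorfer \cite{D} recently showed that deciding whether $d(T,U)\leq k$ is NP-complete, which settles a question of Culik and Wood \cite{CW}.

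The study of eccentricities was proposed in \cite{P19} as a problem intermediate between these two. Let $\Delta(T)$ denote the largest number of interior edges of $T$ that share a vertex. One always has $\ecc(T)\leq 2n-6-\Delta(T)$, and Theorem 1.2 of \cite{P19} can be stated as follows.

\begin{thrm}[Pournin]\label{T.P}
If $T$ is a triangulation of a convex polygon with $n$ vertices and $\Delta(T)\geq n/2-1$, then $\ecc(T)=2n-6-\Delta(T)$.
\end{thrm}

It is also shown in \cite{P19} that this formula can fail below the threshold. This leaves open whether eccentricities admit a more elaborate description, or whether they are intractable like distances. Dorfer's theorem does not decide between the two: as the diameter shows, a maximum of distances may be easy to find even though the distances are not.

The main result of this paper determines the complexity of the problem. Recall that $\Pi_2^p$ is the class $\mathrm{coNP}^{\mathrm{NP}}$, in the second level of the polynomial hierarchy.

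\begin{thrm}\label{T.1}
Given a triangulation $T$ of a convex polygon with $n$ vertices and an integer $k$, deciding whether $\ecc(T)\leq k$ is $\Pi_2^p$-complete. For every fixed $\varepsilon>0$, this remains true under the restriction $\Delta(T)\geq n/2-n^\varepsilon$.
\end{thrm}

The problem thus reaches its full complexity within $n^\varepsilon$ of the threshold in Theorem \ref{T.P}. Its hardness also withstands large errors.

\begin{thrm}\label{T.2}
For every fixed $\varepsilon>0$, given $T$ and $k$ as above, it is $\Pi_2^p$-hard to distinguish between $\ecc(T)\leq k$ and $\ecc(T)\geq k+n^{1-\varepsilon}$.
\end{thrm}

In particular, unless the polynomial hierarchy collapses to $\mathrm{P}^{\mathrm{NP}}$, no polynomial algorithm with an oracle for $d$ can compute $\ecc(T)$ or find a triangulation farthest from $T$.

Related hardness results are known for general polytopes \cite{FT}. The diameters of bipartite perfect matching polytopes \cite{W} and of flip-graphs of odd matchings \cite{Dodd} are $\Pi_2^p$-hard. In these results, the instance is encoded in the polytope or in the flip-graph. Here the graph depends on $n$ only, and the instance has to be encoded in one of its vertices.

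The closest earlier work is \cite{D}, where the distance between two triangulations made up of large fans is related to the acyclic subsets of a conflict graph. That method originates in the work of Bjerkevik, Kleist, Ueckerdt, and Vogtenhuber on spanning trees \cite{BKUV}, and it is used here too. The new difficulty is that the second triangulation is chosen by an adversary, who need not use fans or respect any gadget.

The necessary tools are collected in Section \ref{S.2}. In Section \ref{S.3}, triangulations are built whose eccentricity is determined, up to a small error, by a game played with the chords of a circle. In Section \ref{S.4}, the adversary in this game is forced to choose values for the universal variables of a quantified formula, and Theorems \ref{T.1} and \ref{T.2} are proven. Section \ref{S.5} contains a remark on the values that eccentricities take, and two questions.

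\section{Notions and tools}\label{S.2}

A triangulation is regarded as a set of edges that includes the boundary edges of the polygon. An \emph{interval} is a set of consecutive vertices. A set of vertices will be identified with the convex polygon it spans. Polygons with one or two vertices are allowed, so that a triangulation of a polygon with $m$ vertices has at least $2m-3$ edges, with equality when $m\geq2$. The \emph{comb} at a vertex is the triangulation whose interior edges all contain that vertex. A triangulation has an \emph{ear} at a vertex when none of its interior edges contains it. All the constants implied by the $O$ notation are absolute.

The first two assertions below are from \cite[Lemmas 2 and 3]{STT}. The third follows by cutting along all the common edges and passing through a comb in each piece.

\begin{prop}\label{P.STT}
Let $T$ and $U$ be triangulations of a convex polygon. If they share an interior edge, then $d(T,U)$ is the sum of the distances between their restrictions to the two sides of that edge. If $U$ is a comb, then $d(T,U)=|U\setminus T|$. In all cases, $d(T,U)\leq2|U\setminus T|$.
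\end{prop}

Contracting a boundary edge $e$ turns $T$ into a triangulation $T/e$ of a polygon with one vertex fewer. A flip is \emph{incident to $e$} when it modifies the triangle that contains $e$. The next lemma is due to Pournin \cite{P14}; see also \cite[Lemmas 2.2 and 2.3]{P19}.

\begin{lem}\label{L.con}
Let $T$ and $U$ be triangulations of a convex polygon with at least four vertices.
\begin{enumerate}
\item[(i)] If a geodesic from $T$ to $U$ has $f$ flips incident to a boundary edge $e$, then $d(T,U)\geq d(T/e,U/e)+f$. In particular, contractions never increase distances.
\item[(ii)] If $T$ has an ear at a vertex incident to at least two interior edges of $U$, then $d(T,U)\geq d(T/e,U/e)+2$ for one of the two boundary edges $e$ at that vertex.
\end{enumerate}
\end{lem}

A \emph{petal} is a set of vertices, one of which is designated as its \emph{center}. Its \emph{fan} is the comb of that set at its center.

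\begin{lem}\label{L.flower}
Suppose that the $m$ vertices of a convex polygon are partitioned into $t\geq2$ petals, each of which is an interval centered at one of its ends. Any triangulation of the polygon can be transformed into one that contains the fans of all the petals by at most $3(m+t)/2$ flips.
\end{lem}
\begin{proof}
Let $U$ be a triangulation and $C$ a petal with center $c$. Call $y$ the vertex outside $C$ next to the other end of $C$. Contracting $C$ onto $c$ in $U$ gives a triangulation of the polygon deprived of $C\setminus\{c\}$. Add to it the comb of $C\cup\{y\}$ at $c$. The resulting triangulation contains the fan of $C$ and every triangle of $U$ without a vertex in $C$. Moreover, all of its new edges contain $c$. By Proposition \ref{P.STT}, its distance to $U$ is at most the number of triangles of $U$ with a vertex in $C$. Charge one flip to each of these triangles, cut off $C\setminus\{c\}$, and treat the other petals in turn within the remaining polygon.

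A triangle disappears as soon as a petal containing two of its vertices is treated. Hence, a triangle of $U$ that meets a single petal is charged once. A triangle that meets exactly two petals is charged once or twice, depending on which of them comes first. The $t-2$ triangles that meet three petals are charged three times. On average over an order of the petals and its reverse, the number of flips is at most $3(m-2)/2+3(t-2)/2$.
\end{proof}

The game mentioned in the introduction is played with \emph{arrows}, that is, oriented chords of a fixed circle. The tail and the head of an arrow $u$ are denoted by $u^-$ and $u^+$. A \emph{system} is a finite set of pairwise disjoint arrows with non-negative weights.

\begin{definition}
A \emph{reply} to a system assigns to each arrow $u$ a chord, its \emph{string}, from $u^-$ to a point that is not an end of an arrow, in such a way that the strings are pairwise disjoint. The \emph{conflict graph} of the reply is the directed graph on the arrows in which $u\to v$ when the string of $u$ crosses $v$. The \emph{cost} of the reply is the least weight of a set of arrows whose removal makes this graph acyclic.
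\end{definition}

Two disjoint arrows are \emph{opposed} when their tails and heads alternate around the circle, and \emph{aligned} otherwise. Conflicts between aligned arrows can be ignored.

\begin{lem}\label{L.opp}
If a set of arrows contains a directed cycle of the conflict graph of a reply, then it contains one in which any two consecutive arrows are opposed.
\end{lem}
\begin{proof}
Take a shortest cycle within the set, and suppose that it contains $u\to v$ with $u$ and $v$ aligned. Then $v^-$ and $u^+$ lie on different sides of the string $\sigma$ of $u$. Let $R$ be the open side that contains $v^-$. Follow the cycle from $v$, and let $z$ be the first arrow whose tail is not in $R$. The string of the preceding arrow lies in $R$, so $z$ meets $R$. Hence, $z$ is distinct from $u$ and crosses $\sigma$. As $z\neq v$, the conflict $u\to z$ shortens the cycle, a contradiction.
\end{proof}

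\section{Eccentricities from systems of arrows}\label{S.3}

A \emph{refinement} of a system is obtained by replacing each arrow by one or more disjoint \emph{copies}, drawn very close to it and with the same direction, whose weights add up to its weight.

\begin{definition}\label{D.value}
Consider a system $\A$ with two distinguished arrows $z_1$ and $z_2$, its \emph{anchors}, such that $z_2^+$, $z_1^+$, $z_1^-$, $z_2^-$ are consecutive clockwise among the ends of the arrows. The weights of the anchors are left unspecified, and the other weights are integers. Such a system \emph{has value $\Theta$} when
\begin{enumerate}
\item[(i)] some reply to $\A\setminus\{z_1,z_2\}$ has cost at least $\Theta$, and
\item[(ii)] whatever the weights of the anchors, every reply to every refinement of $\A$ has cost at most $\Theta$.
\end{enumerate}
\end{definition}

The only purpose of the anchors is to provide the vertex of large degree in Theorem \ref{T.1}.

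Throughout the section, $\A$ is a system of value $\Theta$ with $r$ arrows. The weight of an arrow $u$ other than an anchor is $w(u)$, and $w\geq1$ is the sum of these weights. Choose integers $K\geq2$ and $H\geq1$, and set $\lambda=2K^2$. Build a polygon $\pi$ by making the following replacements around the circle.
\begin{itemize}
\item Each head $u^+$ becomes a vertex $h_u$.
\item Each tail $u^-$ becomes an interval $B_u$, the \emph{base} of $u$, with $H+1$ vertices if $u$ is an anchor and $\lambda w(u)+1$ vertices otherwise.
\item Each arc between consecutive ends, except for the three from $z_2^+$ to $z_2^-$, becomes an interval of $\lambda w$ vertices, called a \emph{gap}. Each gap is split into $Kw$ intervals of $2K$ vertices, the \emph{small buds}.
\end{itemize}
The $2H+4$ vertices that come from the anchors form the \emph{large bud}. The number of vertices of $\pi$ is
\begin{equation}\label{E.n}
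n=2H+n_0,\qquad\text{where } n_0=2r+4(r-1)wK^2.
\end{equation}

Let $T$ be any triangulation of $\pi$ that contains the following non-crossing edges. Each $h_u$ is joined to all the vertices of $B_u$, and $h_{z_2}$ is also joined to the last vertex of $B_{z_1}$ clockwise. In a small bud with vertices $c_1,\ldots,c_{2K}$ clockwise, $c_1$ is joined to $c_2,\ldots,c_{K+1}$ and to $c_{2K}$, while $c_{K+1}$ is joined to $c_{K+2},\ldots,c_{2K}$.

The two ends of every bud, small or large, are adjacent in $T$. If a bud has $m$ vertices, then its first vertex is incident to $m/2-1$ interior edges of the restriction of $T$ to that bud, and no vertex is incident to more. By Theorem \ref{T.P}, this restriction has eccentricity $3m/2-5$.

\begin{lem}\label{L.low}
The eccentricity of $T$ is at least $3n/2+\lambda\Theta-O(rwK)$.
\end{lem}
\begin{proof}
Consider a reply to $\A\setminus\{z_1,z_2\}$ of cost at least $\Theta$. It can be assumed that each string ends in an arc that has become a gap. Allot to each arrow $u$ other than an anchor an interval $X_u$ of $Kw(u)$ small buds, in the gap where its string ends. The gaps are long enough for these intervals to be disjoint and ordered like the ends of the strings. The polygons $B_u\cup X_u$ are then pairwise disjoint.

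Build a triangulation $U$ as follows. The $i$-th boundary edge of $\pi$ within $B_u$, counted clockwise, forms a triangle with the $i$-th vertex of $X_u$, counted counterclockwise. Each bud that was not allotted, including the large one, has its ends joined and receives a triangulation farthest from the restriction of $T$. The rest is arbitrary. The distance from $T$ to $U$ is bounded in three steps.

First cut off the buds that were not allotted. By Proposition \ref{P.STT}, such a bud with $m$ vertices contributes $3m/2-5$ to the distance. There are $O(rwK)$ of them, and they contain $n-2\lambda w-O(r)$ vertices. Together they contribute
\begin{equation}\label{E.first}
3n/2-3\lambda w-O(rwK).
\end{equation}

Next consider a bud in some $X_u$. As long as it has a vertex other than its ends, $T$ has an ear at such a vertex, because the ends are adjacent in $T$. In $U$, that vertex is joined to at least two vertices of $B_u$ by interior edges. Lemma \ref{L.con}(ii) provides a contraction within the bud that decreases the distance by at least $2$, and both properties survive the contraction. This can be done $2K-2$ times in each of the $Kw$ allotted buds, which contributes
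\begin{equation}\label{E.second}
2\lambda w-4Kw.
\end{equation}
Further contract what remains of each non-empty $X_u$ to one vertex $x_u$. Every boundary edge within $B_u$ now forms a triangle with $h_u$ in the first triangulation and with $x_u$ in the second.

The last step is a variant of the lower bound in \cite{D}. Choose a geodesic between the two current triangulations. If a boundary edge within some $B_u$, where $u$ is not an anchor, has at least two incident flips, then contract it and start again. Say that this process stops after $f$ contractions. Along the last geodesic, each of the $\lambda w-f$ surviving edges has exactly one incident flip. For a surviving edge $e$ of $B_u$, this flip takes place in the quadrilateral $e\cup\{h_u,x_u\}$. Hence, these flips are all distinct.

Let $Z$ be the set of the arrows $u$ such that an edge of $B_u$ survives. For $u\in Z$, pick such an edge $e_u$, and let $t_u$ be the time of its flip. If the string of $u$ crosses $v$, where $u,v\in Z$, then the triangles $e_u\cup\{x_u\}$ and $e_v\cup\{h_v\}$ overlap. The former is present from time $t_u$ on and the latter until time $t_v$, so $t_v<t_u$. Therefore $Z$ is acyclic in the conflict graph, and the arrows outside $Z$ weigh at least $\Theta$. It follows that $f\geq\lambda\Theta$. By Lemma \ref{L.con}(i), this step contributes at least
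$$
2f+(\lambda w-f)\geq\lambda w+\lambda\Theta.
$$
Adding (\ref{E.first}) and (\ref{E.second}) gives the result.
\end{proof}

For the matching upper bound, a reply has to be extracted from an arbitrary triangulation. This is where refinements are needed.

\begin{lem}\label{L.up}
For every triangulation $U$ of $\pi$,
$$
d(T,U)\leq3n/2+\lambda\Theta+O(r^2wK).
$$
\end{lem}
\begin{proof}
Give a separate color to each vertex $h_u$, each base, and each gap. Suppose that two colors are joined by an edge of $U$. Let $I$ and $J$ be the smallest intervals within these colors that contain the ends of all such edges. The two extreme such edges bound the polygon $I\cup J$, so $U$ restricts to a triangulation of it. Call this restriction an \emph{arm}, and call $I$ and $J$ its \emph{sides}. The arms correspond to the edges of the triangulation obtained by contracting each color to a vertex. Hence, there are $O(r)$ of them.

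The edges of $U$ with exactly one end in a given color are linearly ordered along that color, and two consecutive ones bound a triangle. If they belong to different arms, then this triangle has three colors, and they share their end in the given color. Thus, the sides within a color cover it, and consecutive sides share exactly one vertex. Every edge of $U$ belongs to an arm: an edge with both ends in one color lies within a side, as it would otherwise cross an edge leaving that color.

Now pull the arms apart. Within each color, duplicate the shared vertices and place the sides one after the other, so that the arms become pairwise disjoint. For each side $I$ within a base $B_u$, insert one more vertex $h_I$ next to the duplicates of $h_u$, in such an order that the polygons $I\cup\{h_I\}$ are pairwise disjoint. The resulting polygon $\pi^*$ has $n+O(r)$ vertices, and $\pi$ is recovered from it by contracting boundary edges. Any triangulation of $\pi^*$ that contains all the arms contracts to $U$.

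For each side $I$ within a base, draw an arrow of weight $(|I|-1)/\lambda$ from a point of $I$ to $h_I$. These arrows form a refinement of $\A$, where the anchors weigh $H/\lambda$. Draw the string of each of them along its arm, toward the other side. If both sides of an arm lie in bases, the two strings are drawn side by side. This is a reply to the refinement. By Definition \ref{D.value}(ii), the sides within the bases can be divided into \emph{kept} and \emph{discarded} ones in such a way that the kept sides are acyclic in the conflict graph and
\begin{equation}\label{E.disc}
\sum_{I\text{ discarded}}(|I|-1)\leq\lambda\Theta.
\end{equation}

Associate petals to each arm as follows. A kept side $I$ gives the petal $I\cup\{h_I\}$, centered at $h_I$. A side within a gap is split into its intersections with the half-buds $\{c_1,\ldots,c_K\}$ and $\{c_{K+1},\ldots,c_{2K}\}$. These pieces, and all the remaining sides, are petals centered at their first vertex. The petals are pairwise disjoint polygons, and their number $t$ is $O(rwK)$.

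The arms can be ordered as $A_1,\ldots,A_s$ so that no edge of $A_j$ crosses a fan associated to $A_i$ when $i<j$. Indeed, only the fan of a kept side can be crossed by another arm. Put the arms without a kept side first. If an arm crosses the fan of a kept side $I$ of another arm, then the arrow of $I$ separates its two sides, and so is crossed by every string drawn along it. A cycle of such crossings among the remaining arms would therefore give a cycle of kept sides in the conflict graph. The required order follows.

Let $S_i$ consist of the fans associated to $A_1,\ldots,A_i$ and of the edges of $A_{i+1},\ldots,A_s$. This set is non-crossing. It is a union of $O(t)$ vertex-disjoint triangulated polygons that cover all but $O(r)$ vertices of $\pi^*$. Hence, a triangulation of $\pi^*$ that contains $S_i$ has only $O(t+r)$ other edges. By Proposition \ref{P.STT}, any two such triangulations are $O(t+r)$ flips apart.

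Let $\pi_i$ be the polygon spanned by the petals of $A_i$. The edges of $A_i$ and its associated fans form a connected graph on the vertices of $\pi_i$. The edges of $S_{i-1}\setminus A_i$ are disjoint from this graph, and therefore from $\pi_i$. Thus, some triangulation of $\pi^*$ contains both $S_{i-1}$ and the boundary of $\pi_i$. Moreover, each petal of $A_i$ is an interval of $\pi_i$ centered at one of its ends. For the petal $I\cup\{h_I\}$ of a kept side, this holds because $I$ is an interval and the petal is disjoint from the polygon spanned by the other vertices of $\pi_i$, which is either a side or another such petal. Lemma \ref{L.flower} can then be applied within $\pi_i$, and it leads to a triangulation that contains $S_i$.

The polygons $\pi_i$ have no common vertices. Summing over $i$ shows that a triangulation containing $S_0$ can be transformed into one containing $S_s$ by at most
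$$
\frac32\bigl(n+O(r)+t\bigr)+O\bigl(r(t+r)\bigr)=\frac32n+O(r^2wK)
$$
flips. Contracting $\pi^*$ to $\pi$ yields a triangulation $T'$ within that distance of $U$, all but $O(t+r)$ of whose edges come from the fans of the petals.

Finally, for each discarded side $I$ within a base $B_u$, transform the restriction of $T$ to $I\cup\{h_u\}$ into the comb at the first vertex of $I$. This takes $|I|-1$ flips. By (\ref{E.disc}), the resulting triangulation $T''$ is within distance $\lambda\Theta$ of $T$. It contains the images of all the fans, except possibly for the first petal of each side within a gap. These exceptions have $O(rK)$ edges in total. Proposition \ref{P.STT} gives $d(T',T'')=O(t+rK)$, and the lemma follows.
\end{proof}

Lemmas \ref{L.low} and \ref{L.up} combine into the following statement.

\begin{thrm}\label{T.transfer}
There is an absolute constant $C_0$ such that the triangulation $T$ built from a system of value $\Theta$ satisfies, for all $K\geq2$ and $H\geq1$,
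$$
\left|\ecc(T)-\frac32n-2K^2\Theta\right|\leq C_0r^2wK.
$$
\end{thrm}

\section{Systems of arrows from quantified formulas}\label{S.4}

It remains to build systems whose value is hard to compute. Let $G$ be a simple graph in which each vertex $v$ has a weight $w(v)$ and a \emph{reward} $\rho(v)$. Both are non-negative integers, written in unary. Denote by $\tau$ the least weight of a vertex cover, and set
$$
\Psi(G)=\max_{D\subseteq V(G)}\bigl(\rho(D)+\tau(G-D)\bigr).
$$
Deleting vertices cannot increase $\tau$, so vertices of reward $0$ can be left out of $D$.

\begin{lem}\label{L.psi}
Deciding whether $\Psi(G)\leq k$ is $\Pi_2^p$-hard for planar graphs.
\end{lem}
\begin{proof}
Consider a formula $\forall x_1\ldots\forall x_q\,\exists x_{q+1}\ldots\exists x_s\,\Phi$, where $\Phi$ is a conjunction of clauses, each on three distinct variables, whose variable--clause incidence graph is planar. Deciding whether such a formula is true is $\Pi_2^p$-complete \cite[Lemma 3.1]{G}.

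Start with the classical reduction to planar vertex cover \cite{L}. Replace each variable $x$ by a long enough even cycle with an empty interior, whose vertices are alternately labeled $x$ and $\bar x$. Replace each clause by a triangle, and join its three vertices to vertices labeled by its three literals, following the planar embedding. Call the resulting graph $G_0$. Let $k_0$ be half the total length of the variable cycles plus twice the number of clauses. A vertex cover of size at most $k_0$ consists of one of the two label classes in each cycle and of two vertices in each triangle. The choices of labels that arise in this way are exactly the assignments that satisfy $\Phi$.

Let $M=|V(G_0)|$, and give weight $1$ and reward $0$ to the vertices of $G_0$. For each universal variable, pick adjacent vertices $y$ and $\bar y$ on its cycle, and join them inside the cycle by a new path $y,c,z,\bar c,\bar y$. The vertices $c$ and $\bar c$ have weight $3M$ and reward $M$. The vertex $z$ has weight $2M$ and reward $0$. This defines a planar graph $G$.

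Let $D$ be a set of vertices of positive reward. Cover all of $G_0$, and cover each $z$ unless both its neighbors are in $D$. Counting rewards, each new path then contributes $3M$ if $D$ contains exactly one of $c$ and $\bar c$, and $2M$ otherwise. If the latter happens at least once, then $\rho(D)+\tau(G-D)\leq3Mq$.

The other sets $D$ correspond to the assignments of the universal variables: the label of $y$ is true when $c$ remains, and that of $\bar y$ when $\bar c$ remains. A minimum cover can avoid the remaining vertex, which weighs at least as much as its two neighbors together. Hence, $\rho(D)+\tau(G-D)$ equals $3Mq$ plus the least size of a cover of $G_0$ that contains the selected vertices $y$ or $\bar y$. Therefore, the formula is true if and only if $\Psi(G)\leq3Mq+k_0$.
\end{proof}

Let $\omega$ be the largest weight in $G$. Suppose that $G'$ is obtained by subdividing an edge with two new vertices of weight $\omega$ and reward $0$. Then
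\begin{equation}\label{E.sub}
\tau(G'-D)=\tau(G-D)+\omega\qquad\text{for all }D\subseteq V(G).
\end{equation}
Indeed, a cover of $G-D$ extends by one new vertex. Conversely, a cover of $G'-D$ contains a new vertex, and if it contains both, one of them can be replaced by its old neighbor, or dropped if that neighbor is in $D$. In particular, $\Psi(G')=\Psi(G)+\omega$.

It can therefore be assumed that the vertices of $G$ are ordered from left to right and divided into \emph{upper} and \emph{lower} vertices, with two properties. First, no two edges between upper vertices interleave, and likewise for lower vertices. Second, every other edge, called \emph{mixed}, joins a lower vertex to the upper vertex that immediately follows it.

To obtain this form, take a straight-line plane drawing of $G$ and a monotone polygonal curve through its vertices, in general position with respect to the edges. Modify the curve near each vertex so that all the edges leave that vertex on the upper side. There are polynomially many crossings between the curve and the edges. Declare the original vertices upper, and replace each crossing by two subdivision vertices, a lower one followed by an upper one, attached to the parts of the edge below and above the curve, respectively.

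For each mixed edge, with lower vertex $v'$ and upper vertex $v$, insert two \emph{ports} in the order, so that it reads
\begin{equation}\label{E.ports}
v',\quad\text{the port of }v,\quad\text{the port of }v',\quad v.
\end{equation}
The port of $v$ is upper and that of $v'$ is lower. Vertices and ports will be called \emph{nodes}. A \emph{link} is either an edge of $G$ that is not mixed, or a pair made up of a vertex and its port. Links on the same side still do not interleave. Let $L$ be the number of links. Give the nodes positive indices, even for upper nodes and odd for lower nodes, that increase by $2$ or $3$ from each node to the next. Let $N-1$ be the largest index.

A system $\A$ can now be described. Most of its arrows cut off a short arc of the circle, their \emph{span}, along which they point clockwise or counterclockwise. Note that two arrows with disjoint spans are opposed exactly when they turn the same way. Two arrows with nested spans that turn the same way are aligned.

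Place the anchors at the leftmost point of the circle; they turn counterclockwise. Place arrows $a_1,\ldots,a_N$ from left to right along the upper half of the circle, and arrows $b_1,\ldots,b_N$ from left to right along the lower half, all with disjoint spans. These are the \emph{wall arrows}. Both $a_i$ and $b_i$ turn clockwise when $i$ is odd, and counterclockwise when $i$ is even.

The \emph{site} of a node of index $i$ is the arc between $a_i$ and $a_{i+1}$ if the node is upper, and between $b_i$ and $b_{i+1}$ if it is lower. In both cases, when read clockwise, the site runs from the tail of a counterclockwise wall arrow $m$ to the tail of a clockwise wall arrow $m'$.

For each link, draw two \emph{link arrows} side by side between the sites of its nodes, one in each direction. They are placed so that, in both sites, the head of one immediately precedes the tail of the other clockwise. As links do not interleave, all the link arrows can be drawn disjointly. Nothing else is placed in the site of a port. For each vertex $v$, add five arrows $g_v$, $p_v$, $q_v$, $P_v$, and $Q_v$, so that the clockwise order around its site is
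\begin{equation}\label{E.site}
p_v^+,P_v^+,m^+,m^-,\
\underbrace{P_v^-,p_v^-,\ g_v^-,g_v^+,\ q_v^+,q_v^-,\ \text{ends of link arrows},\ Q_v^+,Q_v^-}_{\text{the site of }v},\
m'^-,m'^+.
\end{equation}
Thus, $P_v$ and $p_v$ surround $m$. The arrow $g_v$ turns clockwise, and the other four turn counterclockwise.

The weight of $g_v$ is $w(v)$, that of $p_v$ and $q_v$ is $\rho(v)$, and that of a link arrow is $\omega$. Let $\beta$ be the total weight of all these arrows, and give weight $\beta$ to each $P_v$ and $Q_v$. Let $W$ be twice the total weight assigned so far, and give weight $(N+1-i)W$ to $a_i$ and $b_i$. All these numbers are polynomially bounded. Set
$$
\Sigma=\sum_{i=1}^N(N+1-i)W\qquad\text{and}\qquad\Theta=\Sigma+\beta|V(G)|+\omega L+\Psi(G).
$$

It will be shown that $\A$ has value $\Theta$. Informally, the wall arrows force an expensive reply to separate the sites from one another, and $Q_v$ forces it to enclose the site of $v$. The reply can then collect the reward of $v$ through $p_v$ and $q_v$, but only by isolating $g_v$.

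\begin{lem}\label{L.reply}
Some reply to $\A\setminus\{z_1,z_2\}$ has cost at least $\Theta$.
\end{lem}
\begin{proof}
Let $D$ achieve the maximum in $\Psi(G)$. Draw the strings of $a_i$ and $b_i$ side by side, each ending in the span of the other arrow. The string of the link arrow whose tail is at a port of index $i$ ends on the opposite half of the circle, between the wall arrows of indices $i$ and $i+1$.

All the other strings stay within the site of a vertex $v$. The string of $Q_v$ ends just before $P_v^-$, and that of $P_v$ ends in the span of $Q_v$. If $v\in D$, then the string of $q_v$ ends just before $p_v^-$, that of $p_v$ ends in the span of $q_v$, and that of each link arrow with its tail at $v$ ends just before the head of the other arrow of its link. If $v\notin D$, then the string of $g_v$ ends just before $Q_v^+$, and the link arrows with their tail at $v$ have nested strings that end in the span of $g_v$. The remaining strings are very short. By (\ref{E.site}), all the strings are disjoint.

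The conflict graph has a cycle of length two on each of the following pairs:
\begin{itemize}
\item $a_i$ and $b_i$, as well as $P_v$ and $Q_v$;
\item $p_v$ and $q_v$, when $v\in D$;
\item $g_v$ and any link arrow with its tail at $v$, when $v\notin D$;
\item the two arrows of a link;
\item the two arrows whose tails are at the ports of a mixed edge.
\end{itemize}
For a link with a port, note that the port precedes its vertex clockwise. The tail at the port is then separated from the opposite half of the circle by the other arrow of the link, so its string does cross that arrow. The last item follows from (\ref{E.ports}), where each port lies between the other port and the vertex of that port.

The pairs in the last three items form the graph obtained from $G$ by subdividing each mixed edge four times and each other edge twice, and then deleting $D$. By (\ref{E.sub}), the cost is at least $\Sigma+\beta|V(G)|+\rho(D)+\tau(G-D)+\omega L=\Theta$.
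\end{proof}

Now give arbitrary weights to the anchors, and fix a reply to a refinement of $\A$. The strings of an arrow of $\A$ are those of its copies, and its span is the union of their spans. Say that an arrow $u$ of $\A$ \emph{attacks} an arrow $u'$ when they are opposed and a string of $u$ crosses a copy of $u'$. Copies of the same arrow are aligned. By Lemma \ref{L.opp}, if a subset of $\A$ contains no cycle of attacks, then the cost of the reply is at most the weight of its complement.

\begin{lem}\label{L.wall}
If the cost of the reply exceeds $\Sigma$, then $a_i$ attacks $b_i$ for every $i$.
\end{lem}
\begin{proof}
Call a wall arrow \emph{tied} if it attacks an anchor, and \emph{idle} if it attacks neither an anchor nor a wall arrow. Let $X$ and $Y$ be the total weights of the tied arrows and of the idle arrows.

Remove the tied arrows, together with all the arrows that are neither wall arrows nor anchors. This costs $X+W/2$. The anchors are no longer attacked, and the idle arrows no longer attack. Order the other wall arrows arbitrarily. Their spans are disjoint, so the string of a copy of one of them crosses copies of at most one other. The copies whose string crosses an earlier arrow, and those whose string crosses a later arrow, thus form two disjoint sets. Remove the lighter set. By Lemma \ref{L.opp}, what remains is acyclic, and the cost of the reply is at most
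$$
\frac W2+X+\frac{2\Sigma-X-Y}2=\Sigma+\frac{W+X-Y}2.
$$
It follows that
\begin{equation}\label{E.XY}
Y-X<W.
\end{equation}

Observe that, if $a_i$ attacks $a_j$, then an idle arrow lies strictly between them on the upper half of the circle. This is proven by induction on $|i-j|$. As $i$ and $j$ have the same parity, there is an index $l$ of the other parity between them. The strings of $a_l$ cannot cross the string by which $a_i$ attacks $a_j$, and $a_l$ is aligned with both $a_i$ and $a_j$. Hence, $a_l$ is idle or it attacks a wall arrow strictly between $a_i$ and $a_j$, in which case induction applies.

Suppose that $a_i$ is tied, so that $i$ is even. Let $j<i$ be the largest index such that $a_j$ is tied, or $j=0$ if there is none. The strings of $a_{j+1}$ are confined by the strings from $a_i$ and, if $j>0$, from $a_j$ to the span of the anchors. Moreover, $j+1$ is odd, so $a_{j+1}$ is aligned with the anchors and with these tied arrows. It is therefore idle or it attacks some $a_l$ with $j<l<i$. In both cases, there is an idle upper arrow whose index is strictly between $j$ and $i$. Its weight exceeds that of $a_i$ by at least $W$.

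The same holds on the lower half of the circle, and distinct tied arrows give distinct idle arrows. By (\ref{E.XY}), there is no tied arrow. As every wall arrow weighs at least $W$, there is no idle arrow either. By the above observation, each $a_i$ must then attack some $b_{\varphi(i)}$. The map $\varphi$ is non-decreasing because strings are disjoint, and $\varphi(i)$ has the parity of $i$. It is thus an increasing map from $\{1,\ldots,N\}$ to itself, that is, the identity.
\end{proof}

\begin{thrm}\label{T.value}
The system $\A$ has value $\Theta$.
\end{thrm}
\begin{proof}
In view of Lemma \ref{L.reply}, it suffices to show that the reply fixed above has cost at most $\Theta$. By Lemma \ref{L.wall}, it can be assumed that, for each $i$, a string of $a_i$ ends in the span of $b_i$. Pick one such string for each $i$. They cut the disk into \emph{rooms}, numbered $0$ to $N$ from left to right, and every string lies within a room. The site of a node of index $i$ is in room $i$.

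Define sets of arrows $\Gamma_0,\ldots,\Gamma_N$, whose members will be called \emph{guards}. The set $\Gamma_0$ consists of the anchors. For $i\geq1$, at most one node has index $i-1$ or $i$. If there is such a node, then $\Gamma_i$ consists of the one of $a_i$ and $b_i$ that bounds its site, together with the arrows $P_v$ and $p_v$ that surround it, if any. Otherwise, $\Gamma_i=\{a_i\}$. The arrows of $\Gamma_i$ and their strings lie within rooms $i-1$ and $i$. These arrows are nested and turn the same way, while those of $\Gamma_{i+1}$ turn the other way and have spans disjoint from theirs. Hence, no guard attacks a guard.

Consider a site, bounded by $m$ and $m'$ as in (\ref{E.site}). The only guards that meet its room are $m$, $m'$, and, for the site of a vertex $v$, the arrows $P_v$ and $p_v$. The following can be read from the order of the ends.
\begin{enumerate}
\item[(a)] A link arrow with its tail in the site is aligned with all these guards and with the other link arrows whose tail is in the site. At a vertex $v$, it is also aligned with $q_v$.
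\item[(b)] The arrow $g_v$ is aligned with $m$, $P_v$, $p_v$, and $q_v$.
\item[(c)] The arrows $q_v$ and $Q_v$ are aligned with $m'$.
\end{enumerate}

Suppose that some $Q_v$ attacks no guard. Then there is no cycle of attacks among the guards and $Q_v$. The other arrows weigh at most $\Sigma+\beta(|V(G)|-1)+\beta\leq\Theta$, as desired.

It can thus be assumed that every $Q_v$ attacks a guard. By (c), one of its strings ends in the span of $p_v$. This string cuts off an arc that contains all the ends from $g_v^-$ to $Q_v^+$ in (\ref{E.site}). As strings are disjoint, one obtains:
\begin{enumerate}
\item[(d)] The arrows $g_v$, $q_v$, and the link arrows with their tail at $v$ can only attack $m$ and arrows with an end in the site of $v$.
\end{enumerate}
Let $D$ be the set of the vertices $v$ such that $q_v$ attacks a guard. For $v\in D$, a string of $q_v$ ends in the span of $p_v$. The region it cuts off contains $g_v$ and meets no other arrows than $m$, $P_v$, $p_v$, and $q_v$. By (b), the arrow $g_v$ then attacks nothing.

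Let $C$ be a minimum weight vertex cover of $G-D$. The set $J=V(G)\setminus(C\cup D)$ is independent in $G$. Rank the nodes so that the vertices in $J$ come first, the ports next, and the other vertices last. For each link, keep the arrow whose tail is at the later node, and remove the other one. Also remove the wall arrows that are not guards, all the $Q_v$, the $q_v$ with $v\in D$, and the $g_v$ with $v\in C$. The removed weight is
$$
\omega L+\Sigma+\beta|V(G)|+\rho(D)+\tau(G-D)\leq\Theta.
$$

List the kept arrows as follows: the guards; the $q_v$ with $v\notin D$; the $g_v$ with $v\in J$; the link arrows, by the rank of the node that carries their tail; and the $g_v$ with $v\in D$. It remains to check that every attack between kept arrows goes forward in this list.

No kept arrow attacks a guard. This was shown for the guards, and it follows from (a), (b), (d), and the definition of $D$ for the others. By (b) and (d), a kept arrow $q_v$ or $g_v$ can then only attack link arrows among the kept ones, and $g_v$ attacks nothing when $v\in D$.

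Consider a kept link arrow with its tail at a vertex $v$. As $J$ is independent and ranked first, $v\notin J$. By (a) and (d), the only kept arrows it can attack are $g_v$ and the link arrows with their head at $v$. If $g_v$ is kept, then $v\in D$, so it comes later. A kept link arrow with its head at $v$ has its tail at a later node.

Finally, consider a kept link arrow with its tail at a port, so that the vertex of this port is in $J$. Apart from guards, the only kept arrows that meet the room of the port are link arrows. Those whose tail is at a vertex come later. By (\ref{E.ports}), the only other arrow that meets this room and has its tail at a port is the one from the second port of the same mixed edge. It is not kept, since the two vertices of that edge cannot both be in $J$.

Hence, the kept arrows contain no cycle of attacks, and the cost is at most $\Theta$.
\end{proof}

The two main results now follow.

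\begin{proof}[Proof of Theorems \ref{T.1} and \ref{T.2}]
The inequality $\ecc(T)\leq k$ states that, for every $U$, there exists a sequence of at most $\min\{k,2n\}$ flips from $T$ to $U$. The problem is therefore in $\Pi_2^p$.

By Lemma \ref{L.psi} and Theorem \ref{T.value}, an instance of any problem in $\Pi_2^p$ can be turned in polynomial time into an integer $\theta$ and a system with polynomially bounded weights and integer value $\Theta$, such that the instance is positive if and only if $\Theta\leq\theta$. Build $T$ from this system as in Section \ref{S.3}, with $K\geq4C_0r^2w$, and set
$$
k=\left\lfloor\frac32n+2K^2\theta+\frac{K^2}4\right\rfloor.
$$
The error in Theorem \ref{T.transfer} is at most $K^2/4$. Hence, $\ecc(T)\leq k$ when $\Theta\leq\theta$, and $\ecc(T)\geq k+K^2$ when $\Theta\geq\theta+1$. This holds for every $H\geq1$.

For Theorem \ref{T.1}, take $H=n_0^{\lceil1/\varepsilon\rceil}$. Then $n_0\leq n^\varepsilon$ and, by (\ref{E.n}), the vertex $h_{z_2}$ is incident to at least $H=(n-n_0)/2\geq n/2-n^\varepsilon$ interior edges of $T$.

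For Theorem \ref{T.2}, take $H=1$ and further require that $K\geq(8rw)^{1/\varepsilon}$. By (\ref{E.n}), one has $n\leq8rwK^2\leq K^{2+\varepsilon}$, and so $K^2\geq n^{1-\varepsilon}$.

In both cases, $K$ and $H$ can be chosen polynomially bounded, and $T$ is built in polynomial time.
\end{proof}

\section{Further remarks and questions}\label{S.5}

Question 5.5 in \cite{P19} asks which eccentricities occur when $\Delta(T)$ is prescribed below the threshold of Theorem \ref{T.P}. Lemma \ref{L.flower} provides a partial answer. In particular, when $\Delta(T)$ is large but negligible compared to $n$, all the integers from $(3/2+o(1))n$ to $(2-o(1))n$ occur.

\begin{prop}
There is an absolute constant $C_1$ with the following property. If $n$, $\Delta$, and $e$ are integers such that $4\leq\Delta<n/2$ and
$$
\frac32n+C_1\frac n\Delta\leq e\leq2n-\Delta-C_1\frac n\Delta,
$$
then some triangulation $T$ of a convex polygon with $n$ vertices satisfies $\Delta(T)=\Delta$ and $\ecc(T)=e$.
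\end{prop}
\begin{proof}
Triangulate an interval of $2\Delta$ vertices like a small bud with $K=\Delta$. Split the other vertices into $O(n/\Delta)$ intervals of at most $\Delta$ vertices, called free. Triangulate the polygon spanned by the ends of all the intervals by a zigzag with an ear at the first vertex of the bud. The zigzag has at most two interior edges at each vertex. Hence, however the free intervals are triangulated, the result $T$ satisfies $\Delta(T)=\Delta$.

If each free interval receives the comb at its first vertex, then Lemma \ref{L.flower} and Proposition \ref{P.STT} give $\ecc(T)\leq3n/2+O(n/\Delta)$. By \cite{P14}, a free interval of $m$ vertices can instead receive a triangulation of eccentricity $2m-O(1)$. Proposition \ref{P.STT} and Theorem \ref{T.P} then give
$$
\ecc(T)\geq3\Delta+2(n-2\Delta)-O(n/\Delta).
$$
One passes from the first choice to the second by flips within the free intervals, and each flip changes the eccentricity by at most one.
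\end{proof}

Two features of the reduction suggest further questions. The first is the small window left between Theorems \ref{T.P} and \ref{T.1}.

\begin{question}
For fixed $j$, can $\ecc(T)$ be computed in polynomial time when $\Delta(T)\geq n/2-j$?
\end{question}

The second is that the gap in Theorem \ref{T.2} is sublinear, which leaves room for approximation schemes.

\begin{question}
Can $\ecc(T)$ be approximated in polynomial time within a factor $1+\varepsilon$, for every fixed $\varepsilon>0$?
\end{question}

\end{document}
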